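\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\title[Submonoid membership in powers of the Heisenberg group]{A short proof of the undecidability of submonoid membership in direct powers of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Roman'kov proved that every sufficiently large direct power of the Heisenberg group $\HH$ contains a finitely generated submonoid with undecidable membership problem. We give a short proof that uses only Matiyasevich's theorem and the multiplication rule of $\HH$. A whole Diophantine equation is encoded in one abelian subgroup, defined by one formula. The argument also gives three abelian subgroups of a power of $\HH$ whose product has undecidable membership problem. This answers a question of D.~K\"onig, M.~Lohrey and G.~Zetzsche.
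\end{abstract}

\maketitle

\section{Introduction}

We consider the submonoid membership problem in finitely generated nilpotent groups. It asks for an algorithm deciding whether a given element lies in a given finitely generated submonoid. M.~Lohrey and B.~Steinberg asked whether the problem can be undecidable in such a group (see \cite[Open problem 24]{Loh}). T.~Colcombet, J.~Ouaknine, P.~Semukhin and J.~Worrell \cite{COSW} solved it for the Heisenberg group $\HH$ and asked about its direct powers. V.~Roman'kov \cite{Rom} settled both questions by finding a fixed submonoid of a power $\HH^n$ with undecidable membership problem. He converts a Diophantine equation into a nonnegative Skolem system, and models each multiplication in $\HH^8$ and each addition in $\HH^4$. Further factors identify repeated variables.

The simplest earlier proof known to us is D.~Shafrir's \cite[Theorem 14]{Sh2}. It starts from the theorem of D.~K\"onig, M.~Lohrey and G.~Zetzsche \cite[Theorem 6.6]{KLZ} that membership in a certain product of four abelian subgroups of a power of $\HH$ is undecidable. That theorem is proved by passing to a Skolem system, writing each multiplication as a commutator, tying equal exponents together by extra coordinates, and regrouping the resulting cyclic subgroups. Shafrir then passes from the product to a submonoid by a construction with plane vectors in the five-dimensional Heisenberg group. (To stay inside powers of $\HH$, one can instead iterate his two-factor result \cite[Theorem 2]{Sh2}.)

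Our aim is to prove Roman'kov's theorems in full by a more direct encoding. It rests on two observations. First, the map $u\mapsto(u,2u,u^2)$ is a homomorphism $\Z\to\HH$, so squares occur as corner entries inside an \emph{abelian} subgroup. Second, the two off-corner entries of a matrix can be changed at will, without affecting the corner, by one multiplication on the left and one on the right. All unknowns can therefore be carried by a single abelian subgroup $K$, given by formula \eqref{eq:kappa}. No Skolem system or commutator is needed, and no copies of a variable have to be synchronized.

The remaining ingredients are not new, and we reprove them. The way of forcing the order of the generators is Roman'kov's \cite[Lemma 3.1]{Rom} (Lemma~\ref{le:order} below). Its use for products of submonoids, with padding by the identity, is Shafrir's \cite[Proposition 2]{Sh1}, \cite[Theorem 2]{Sh2}. Lemma~\ref{le:squares} combines two classical devices: treating monomials as independent unknowns, and polarization.

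The encoding involves three subgroups instead of four. Membership in a product of two subgroups of a polycyclic group is decidable, as a consequence of \cite{LW}, and the case of three was left open in the remark following \cite[Theorem 6.6]{KLZ}. Corollary~\ref{co:three} settles that case.

\section{Diophantine equations and squares}

As in \cite{Rom}, we write a Diophantine equation as
\begin{equation}\label{eq:D}
D(\zeta_1,\ldots,\zeta_t)=\upsilon,\qquad \upsilon\in\Z,
\end{equation}
where $D\in\Z[\zeta_1,\ldots,\zeta_t]$ has zero constant term. Fix $d\geq 1$ with $\deg D\leq d$. Let $P$ be the free abelian group spanned by the monomials of degrees $1,\ldots,2d$. Let $F$ be the finite set of all sums $m+m'$, where $m$ and $m'$ are monomials of degrees between $1$ and $d$, possibly equal. Then $P$ contains $D$, as well as $f$ and $f^2$ for every $f\in F$.

\begin{lemma}\label{le:squares}
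Equation \eqref{eq:D} has an integer solution if and only if there is an additive map $\lambda\colon P\to\Z$ such that
\begin{equation}\label{eq:lambda}
\lambda(f)^2-\lambda(f^2)=0\quad\text{for all } f\in F,\qquad\text{and}\qquad \lambda(D)=\upsilon .
\end{equation}
\end{lemma}

\begin{proof}
Evaluation at a solution satisfies \eqref{eq:lambda}. Conversely, assume \eqref{eq:lambda}. Taking $f=2m$ gives $\lambda(m^2)=\lambda(m)^2$. Taking $f=m+m'$ then gives $\lambda(mm')=\lambda(m)\lambda(m')$. By induction on the degree, $\lambda$ agrees with evaluation at $\xi=(\lambda(\zeta_1),\ldots,\lambda(\zeta_t))$ on all monomials of degrees $1,\ldots,d$. Hence $D(\xi)=\lambda(D)=\upsilon$.
\end{proof}

\section{Auxiliary assertions}

The group $\HH$ consists of the upper unitriangular $3\times3$ integer matrices. We write $(x,y,z)$ for the matrix with entries $x,y,z$ in positions $(1,2)$, $(2,3)$, $(1,3)$, and call $z$ its \emph{corner}. Thus
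\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').
\]
Put $a=(1,0,0)$, $b=(0,1,0)$, $c=(0,0,1)$ and $p=a^{-1}c=(-1,0,1)$. The multiplication rule gives
\begin{equation}\label{eq:coset}
b^k\,(x,y,z)\,a^l=(x+l,\ y+k,\ z)\qquad(k,l\in\Z).
\end{equation}

\begin{lemma}\label{le:order}
A word in the letters $p,b,a$, without inverses, has value $b$ if and only if it is $p^kba^k$ for some $k\geq0$.
\end{lemma}

\begin{proof}
The second coordinate counts the letters $b$, so we need only consider words with exactly one $b$. Since $p$ and $a$ commute, the value of such a word is
\[
p^{k}a^{i}\,b\,p^{j}a^{l}=(i+l-k-j,\ 1,\ i+j),
\]
where $k,i,j,l\geq 0$ count the letters on the two sides of $b$. This equals $b$ exactly when $i=j=0$ and $k=l$.
\end{proof}

\section{Choosing the direct power and constructing the submonoid}

Let $G=\HH^{F}\times\HH$, with one factor for each $f\in F$ and one more. Define $\kappa\colon\operatorname{Hom}(P,\Z)\to G$ by
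\begin{equation}\label{eq:kappa}
\kappa(\lambda)=\Bigl(\bigl(\lambda(f),\ 2\lambda(f),\ \lambda(f)^2-\lambda(f^2)\bigr)_{f\in F},\ \ c^{\lambda(D)}\Bigr).
\end{equation}
This is a homomorphism, because
\[
(u,2u,u^2-s)(v,2v,v^2-s')=\bigl(u+v,\ 2(u+v),\ (u+v)^2-(s+s')\bigr).
\]
Its image $K$ is an abelian subgroup, generated by the images of the finitely many maps ``coefficient of a given monomial''. Let $A$ and $B$ be the abelian subgroups of $G$ generated by all the copies of $a$ and of $b$, respectively. Put $h(\upsilon)=(1,\ldots,1,c^{\upsilon})\in G$.

\begin{lemma}\label{le:three}
Equation \eqref{eq:D} has an integer solution if and only if $h(\upsilon)\in BKA$.
\end{lemma}

\begin{proof}
By \eqref{eq:coset}, an element of $G$ lies in $B\kappa(\lambda)A$ exactly when it has the same corner as $\kappa(\lambda)$ in every factor. For $h(\upsilon)$ this is condition \eqref{eq:lambda}. Apply Lemma~\ref{le:squares}.
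\end{proof}

Let $S_B$, $S_K$, $S_A$ consist of the above generators of $B$, $K$, $A$, together with their inverses and the identity. Define $M$ to be the submonoid of $G\times\HH\times\HH$ generated by the two elements $(1,b,1)$ and $(1,1,b)$ and by the elements
\[
(u,p,1)\ \ (u\in S_B),\qquad (v,a,p)\ \ (v\in S_K),\qquad (w,1,a)\ \ (w\in S_A).
\]
We call the latter the generators of types $B$, $K$ and $A$, respectively.

\section{Main results}

\begin{theorem}[{\cite[Theorem 5.1]{Rom}}]\label{th:1}
From an equation \eqref{eq:D} one can compute an exponent $n$, a finite generating set of a submonoid $M$ of $\HH^n$, and an element $g(\upsilon)\in\HH^n$, such that \eqref{eq:D} has an integer solution if and only if $g(\upsilon)\in M$. Both $n$ and $M$ depend only on $D$.
\end{theorem}

\begin{proof}
Take $n=|F|+3$, the submonoid $M$ just defined, and $g(\upsilon)=(h(\upsilon),b,b)$. These data are explicit, and $\upsilon$ occurs only in $g(\upsilon)$. By Lemma~\ref{le:three}, it suffices to show that $(h,b,b)\in M$ if and only if $h\in BKA$.

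Let $h=uvw$ with $u\in B$, $v\in K$, $w\in A$. Write $u,v,w$ as words over $S_B,S_K,S_A$, padded with identities to a common length $k$. Then $M$ contains
\[
(u,p^k,1)\,(1,b,1)\,(v,a^k,p^k)\,(1,1,b)\,(w,1,a^k)=(h,\ p^kba^k,\ p^kba^k)=(h,b,b).
\]

Conversely, write $(h,b,b)$ as a product of the generators of $M$. Apply Lemma~\ref{le:order} to the second component. It shows that types $B$ and $K$ occur equally often, and that every generator of type $B$ precedes every generator of type $K$. The third component shows the same for types $K$ and $A$. So either none of the three types occurs, or they occur in the order $B$, $K$, $A$. The other two generators are trivial in $G$, and therefore $h\in BKA$.
\end{proof}

We use Matiyasevich's theorem \cite{Mat} in the same form as \cite{KLZ,Rom}: \emph{there is a polynomial $D_0$ with integer coefficients for which no algorithm decides, given $\upsilon\in\Z$, whether $D_0=\upsilon$ has an integer solution.} Subtracting a constant only translates the set of values, so we may assume that $D_0$ has zero constant term.

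\begin{theorem}[{\cite[Theorem 5.2]{Rom}}]\label{th:2}
For every sufficiently large $n$, some fixed finitely generated submonoid of $\HH^n$ has undecidable membership problem.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:1} to $D_0$. An algorithm for membership in $M$, run on $g(\upsilon)$, would decide the solvability of $D_0=\upsilon$. For larger exponents, append trivial components.
\end{proof}

Lemma~\ref{le:three}, applied to $D_0$, gives the following in the same way.

\begin{corollary}\label{co:three}
Some direct power of $\HH$ has three finitely generated abelian subgroups $B,K,A$ such that membership in $BKA$ is undecidable.
\end{corollary}

Finally, the consequence for free nilpotent groups follows by the lifting argument of \cite[Proposition 5.3]{Rom}.

\begin{corollary}
Let $n$ be as in Theorem~\ref{th:2}. Every free nilpotent group $N$ of finite rank at least $2n$ and class at least $2$ contains a finitely generated submonoid with undecidable membership problem.
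\end{corollary}

\begin{proof}
The group $\HH^n$ has class $2$ and is generated by $2n$ elements, so there is an epimorphism $\mu\colon N\to\HH^n$. Its kernel is finitely generated, as is every subgroup of $N$. Let $M$ be the submonoid from Theorem~\ref{th:2}. The monoid $\mu^{-1}(M)$ is generated by lifts of the generators of $M$, together with generators of $\ker\mu$ and their inverses. A lift of any $g\in\HH^n$ can be computed, and it lies in $\mu^{-1}(M)$ exactly when $g\in M$.
\end{proof}

\end{document}
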